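\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\cov}{{\rm Cov}}
\newcommand{\var}{{\rm Var}}
\newcommand{\std}{{\rm Std}}
\newcommand{\nub}{\overline{\nu}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{A short proof of the efficiency of unbiased time-average estimators for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Kahal\'e's unbiased modification \(\hat f_k\) of a time-average \(f_k\) of a Markov chain functional. His main theorem bounds the work-normalized variance of \(\hat f_k\) by that of \(f_k\) plus an error term, which tends to \(0\) for a suitable burn-in period. We give a short, self-contained proof of this theorem, for the same estimator and under the same coupling assumption. It rests on one variance inequality for weighted sums, obtained by telescoping over restarted copies of the chain. The constant in the error term drops from \(8610\) to \(350\). The argument also covers the version of \(\hat f_k\) that needs no precomputation.
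\end{abstract}

\noindent Keywords: Markov chain, time-average estimator, unbiased estimator, multilevel Monte Carlo, \(m\)-dependent approximation

\section{Introduction}
Steady-state expectations of Markov chains describe the long-run behavior of queues, volatility models and sampling algorithms, and must often be found by simulation. A simulated chain usually starts away from equilibrium. This creates a bias that averaging independent runs does not reduce. Randomized multilevel Monte Carlo methods \citep{mcleish2011,rhee2015} remove a bias by sampling the terms of a telescoping series at random, and \citet{glynn2014} apply this idea to Markov chains. The price of doing so is assessed through the work-normalized variance, that is, the expected running time multiplied by the variance \citep{glynn1992}.

Let \((X_i,i\ge0)\) be a Markov chain started at a fixed state \(X_0\), and let \(f\) be a measurable real function on its state-space. A run of length \(k\ge1\) with burn-in period \(b\) gives the time-average
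\[
f_k:=\frac1{k-b}\sum_{i=b}^{k-1}f(X_i).
\]
Under a coupling assumption, \citet{kahale2024} shows that \(E(f(X_i))\) converges to a limit \(\mu\). He estimates \(\mu\) by taking a time-average with burn-in period \(b'\ge b\) and adding to it, with probability \(q\), a randomized multilevel correction. His main result (Theorem~3.2; all our comparisons are with the arXiv version) says that the resulting estimator \(\hat f_k\) is unbiased and square-integrable, and that its expected running time \(\hat T_k\) satisfies
\begin{equation}\label{eq:original}
\hat T_k\le k+9qk,\qquad
\hat T_k\var(\hat f_k)\le k\var(f_k)+8610\,\nub(0)^2\max\left(q,\sqrt{\frac{b'-b}{k}}\right).
\end{equation}
Here \(\nub(0)\) is a constant supplied by the coupling assumption. The original proof passes through eleven auxiliary statements and seven appendices. Ours uses an elementary proposition and three short lemmas. The simplifications are the following:
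\begin{enumerate}
\item The hardest step of the original proof bounds the variance of a time-average. It is an induction that halves the averaging window, recouples the second half, and propagates a purpose-built sequence of bounds. We need no induction. We write \(f(X_i)\) as a finite telescoping sum whose \(l\)-th term depends on fewer than \(2^{l+1}\) consecutive driving variables, and add up standard deviations.
\item The bound obtained in this way holds for arbitrary weights. The effect of changing the burn-in period is then read off from the Euclidean distance between two weight vectors.
\item The first two levels of the correction are handled by the triangle inequality. This dispenses with a separate estimate on the tail sums of the coupling coefficients.
\end{enumerate}
As a by-product, the constants \(9\) and \(8610\) in \eqref{eq:original} become \(7\) and \(350\).

The closest earlier work is \citet{kahale2024}, which contains the only previous proof of \eqref{eq:original} that we know of. The assumptions, the estimator and its parameters are his. We also keep his treatment of the levels \(l\ge2\) of the correction, and his way of combining the time and variance bounds. Restarted chains are used by \citet{glynn2014} and, for variance reduction, by \citet{kahale2020,kahale2022}. Telescoping over \(m\)-dependent approximations is a standard device in time series analysis: see \citet{liu2013} and, for weighted sums, \citet{wu2016}, who use dyadic lags, and \citet{giraudo2017}. \citet[Proposition~1]{elmachkouri2013} prove an inequality of the same shape as our Lemma~\ref{le:weighted} for stationary random fields, in terms of other dependence coefficients. Our contribution is to apply this device with restarted chains in place of conditional expectations, so that neither stationarity nor martingales are needed, and to deduce \eqref{eq:original} from it. A different unbiased time-average estimator, due to \citet{jacob2020}, is analysed under contractivity by \citet{papp2026}. Our proofs do not rely on any of the results cited above.

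Section~\ref{se:weighted} recalls the coupling assumption and states the variance inequality. Section~\ref{se:unbiased} defines \(\hat f_k\) and states the main theorem, together with its counterpart for parameters that do not depend on the coupling coefficients. The lemmas and theorems are proved in the appendix. In what follows, \(k\ge1\), and \(b\) and \(b'\) are integers, possibly depending on \(k\), with \(0\le b\le b'\le k/2\). We write \(\|V\|:=\sqrt{E(V^2)}\) for a random variable \(V\), and \(|w|\) for the Euclidean norm of a vector \(w\). The chain is generated by a recursion
\[
X_{i+1}=g(X_i,U_i),\qquad i\ge0,
\]
where \(g\) is measurable and the driving variables \(U_i\), \(i\in\mathbb Z\), are independent and identically distributed.

\section{Weighted time-averages}\label{se:weighted}
Subsection~\ref{sub:coupling} expresses the coupling assumption in terms of restarted chains. Subsection~\ref{sub:variance} gives the variance inequality.

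\subsection{Restarted chains and the coupling assumption}\label{sub:coupling}
For \(m\in\mathbb Z\), let \((X_{i,m},i\ge-m)\) be the chain started from \(X_0\) at time \(-m\), so that \(X_{-m,m}=X_0\) and \(X_{i+1,m}=g(X_{i,m},U_i)\). The following assumption of \citet{kahale2024} is in force throughout.
\begin{description}
\item[Assumption A1.] We have \(\|f(X_{i,m})-f(X_i)\|^2\le\nu(i)\) for all \(i,m\ge0\), where \(\nu\) is a positive non-increasing sequence for which the sums
\[
\nub(j):=\sum_{i=j}^\infty\sqrt{\frac{\nu(i)}{i+1}},\qquad j\ge0,
\]
are finite.
\end{description}
For \(i,r\ge0\), put \(Y_i(r):=f(X_{i,r-i})\). This is the value of \(f\) at time \(i\) when the chain is started \(r\) steps earlier. It is a function of \((U_{i-r},\dots,U_{i-1})\), and the function is the same for every \(i\). In particular, \(Y_i(r)\) is distributed as \(f(X_r)\). Moreover, \(Y_i(i)=f(X_i)\), while \(Y_i(0)=f(X_0)\) is a constant. The law of the pair \((Y_i(r),Y_i(s))\) does not depend on \(i\), so A1, which is the case \(i=r\), gives
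\begin{equation}\label{eq:coupling}
\|Y_i(s)-Y_i(r)\|\le\sqrt{\nu(r)}\qquad\text{for }i\ge0\text{ and }0\le r\le s.
\end{equation}
Taking \(r=0\) shows that every \(Y_i(s)\) is square-integrable. Proposition~\ref{pr:basic} records two inequalities on \(\nu\), and the existence of \(\mu\).

\begin{proposition}\label{pr:basic}
For integers \(0\le m<n\),
\begin{equation}\label{eq:block}
\sum_{i=m}^{n-1}\sqrt{\nu(i)}\le\sqrt n\,\bigl(\nub(m)-\nub(n)\bigr),
\end{equation}
and
\begin{equation}\label{eq:condensation}
\sqrt{n\,\nu(n-1)}\le2\bigl(\nub(\lfloor n/2\rfloor)-\nub(n)\bigr).
\end{equation}
Furthermore, the sequence \(E(f(X_i))\) converges to a real number \(\mu\).
\end{proposition}
\begin{proof}
Inequality \eqref{eq:block} holds term by term, because \(i+1\le n\). When \(m=\lfloor n/2\rfloor\), its left-hand side is at least \((n/2)\sqrt{\nu(n-1)}\), which gives \eqref{eq:condensation}. In particular, \(\nu(n)\to0\). By \eqref{eq:coupling}, \(|E(f(X_s))-E(f(X_r))|\le\sqrt{\nu(r)}\) for \(r\le s\), so these expectations form a Cauchy sequence.
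\end{proof}

\subsection{A variance inequality}\label{sub:variance}
Lemma~\ref{le:weighted} says that weighted sums along the chain obey the same variance bound as weighted sums of uncorrelated variables with variance \(8\,\nub(0)^2\).

\begin{lemma}\label{le:weighted}
For every \(w=(w_0,\dots,w_{k-1})\in\mathbb R^k\),
\[
\var\Bigl(\sum_{i=0}^{k-1}w_if(X_i)\Bigr)\le8\,\nub(0)^2|w|^2.
\]
\end{lemma}

The idea is to move from the constant \(Y_i(0)\) to \(Y_i(i)=f(X_i)\) through the lags \(0,1,3,7,\dots\). The \(l\)-th increments have norm at most \(\sqrt{\nu(2^l-1)}\) and are independent at times \(2^{l+1}\) apart. Their contribution to the standard deviation is therefore at most \(\sqrt{2^{l+1}\nu(2^l-1)}\,|w|\). Inequality \eqref{eq:condensation} sums these contributions, as in Cauchy's condensation test.

\section{The unbiased estimator}\label{se:unbiased}
Subsection~\ref{sub:definition} recalls the estimator of \citet{kahale2024} and bounds its two components. Subsections~\ref{sub:dependent} and~\ref{sub:oblivious} treat his two choices of parameters.

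\subsection{Definition of \(\hat f_k\)}\label{sub:definition}
For \(l\ge0\), let \(f_{k,l}\) be the average over the times \(b',\dots,k-1\) for the chain started at time \(-k(2^l-1)\):
\begin{equation}\label{eq:fkl}
f_{k,l}:=\frac1{k-b'}\sum_{i=b'}^{k-1}Y_i\bigl(i+k(2^l-1)\bigr).
\end{equation}
Thus \(f_{k,0}\) is the ordinary time-average with burn-in period \(b'\), and \(E(f_{k,l})\to\mu\) as \(l\to\infty\) by Proposition~\ref{pr:basic}. Lemma~\ref{le:burnin}, a direct consequence of Lemma~\ref{le:weighted}, compares \(f_{k,0}\) with \(f_k\) in terms of
\[
\beta:=\sqrt{\frac{b'-b}{k}}.
\]

\begin{lemma}\label{le:burnin}
We have \(k\var(f_{k,0})\le16\,\nub(0)^2\) and \(k\var(f_{k,0})\le k\var(f_k)+46\,\nub(0)^2\beta\).
\end{lemma}

Next, draw a level \(N\), independently of the driving variables, with \(\Pr(N=l)=p_l>0\) for \(l\ge0\). The correction is the single term estimator of \citet{rhee2015},
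\[
Z_k:=\frac{f_{k,N+1}-f_{k,N}}{p_N}.
\]
Lemma~\ref{le:correction} bounds its second moment in terms of the positive numbers
\[
d_l:=\nub(k2^{l-2})-\nub(k2^{l-1}),\qquad l\ge2,
\]
whose sum is \(\nub(k)\).

\begin{lemma}\label{le:correction}
If \(p_0\ge1/2\) and \(p_1\ge1/4\), then
\begin{equation}\label{eq:correction}
kE(Z_k^2)\le24\bigl(\nub(b')-\nub(k)\bigr)^2+8\sum_{l=2}^\infty\frac{d_l^2}{2^lp_l}.
\end{equation}
Whenever \(E(Z_k^2)\) is finite, \(E(Z_k)=\mu-E(f_{k,0})\).
\end{lemma}

Finally, for \(q\in(0,1]\), define
\[
\hat f_k:=f_{k,0}+q^{-1}QZ_k',
\]
where \(Q\) is Bernoulli with mean \(q\), the variable \(Z'_k\) is distributed as \(Z_k\), and \(f_{k,0}\), \(Q\) and \(Z_k'\) are independent. The added term has mean \(E(Z_k)\) and second moment \(E(Z_k^2)/q\). Hence, if \(E(Z_k^2)\) is finite, \(\hat f_k\) is square-integrable and
\begin{equation}\label{eq:moments}
E(\hat f_k)=\mu,\qquad\var(\hat f_k)\le\var(f_{k,0})+q^{-1}E(Z_k^2).
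\end{equation}
Running times are counted as in \citet{kahale2024}: simulating \(f_k\) takes \(k\) time units on average, and simulating \(f_{k,l}\) takes \(k2^l\). Since \(Z'_k\) is simulated only when \(Q=1\), the expected running time of \(\hat f_k\) satisfies
\begin{equation}\label{eq:time}
\hat T_k\le k+3qk\sum_{l=0}^\infty2^lp_l.
\end{equation}

\subsection{Parameters that depend on \(\nu\)}\label{sub:dependent}
The parameters for which \eqref{eq:original} is stated are
\begin{equation}\label{eq:parameters}
p_l=\frac{d_l}{2^l\,\nub(k)}\ \ (l\ge2),\qquad
p_1=\frac13\Bigl(1-\sum_{l=2}^\infty p_l\Bigr),\qquad
p_0=2p_1,\qquad
q=\frac{\nub(\lfloor b'/2\rfloor)}{\nub(0)}.
\end{equation}
Here \(\sum_{l\ge2}2^lp_l=1\), and so \(\sum_{l\ge2}p_l\le1/4\). Thus \((p_l,l\ge0)\) is a probability distribution with \(1/4\le p_1\le1/3\) and \(p_0\ge1/2\).

\begin{theorem}\label{th:main}
Under A1 and with the parameters \eqref{eq:parameters}, \(\hat f_k\) is a square-integrable unbiased estimator of \(\mu\) for every \(k\ge1\). It satisfies \(\hat T_k\le k+7qk\) and
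\begin{equation}\label{eq:main}
\hat T_k\var(\hat f_k)\le k\var(f_k)+\nub(0)^2(304\,q+46\,\beta).
\end{equation}
\end{theorem}

As \(304q+46\beta\le350\max(q,\beta)\), Theorem~\ref{th:main} implies \eqref{eq:original}, and with it the whole of \citet[Theorem~3.2]{kahale2024}. If \(b'=\max(b,\lfloor\sqrt k/2\rfloor)\), then \(q\) and \(\beta\) tend to \(0\) as \(k\to\infty\). Provided that \(\liminf_k k\var(f_k)>0\), we recover the asymptotic efficiency statement
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\frac{\hat T_k\var(\hat f_k)}{k\var(f_k)}\le1.
\end{equation}

\subsection{Parameters that do not depend on \(\nu\)}\label{sub:oblivious}
The same lemmas apply to the oblivious parameters of \citet{kahale2024}. Fix a non-decreasing function \(\theta\) on \([0,\infty)\) that equals \(1\) on \([0,1]\) and satisfies \(\Theta:=\sum_{l\ge0}1/\theta(l)<\infty\). For \(l,j\ge0\), put
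\begin{equation}\label{eq:oblivious}
p_l=\frac1{2^l\theta(l)}-\frac1{2^{l+1}\theta(l+1)},\qquad
\nub_\theta(j):=\sum_{i=j}^\infty\sqrt{\frac{\nu(i)\,\theta(\log_2(4i+1))}{i+1}}.
\end{equation}

\begin{theorem}\label{th:oblivious}
In addition to A1, assume that \(\nub_\theta(0)\) is finite. With the \(p_l\)'s of \eqref{eq:oblivious} and any \(q\in(0,1]\), \(\hat f_k\) is a square-integrable unbiased estimator of \(\mu\). It satisfies \(\hat T_k\le k+3\Theta qk\) and
\[
k\var(\hat f_k)\le k\var(f_k)+46\,\nub(0)^2\beta+\frac{24}{q}\,\nub_\theta(b')^2.
\]
\end{theorem}

This implies \citet[Theorem~3.3]{kahale2024}, which has \(796\), \(28\) and \(\nub_\theta(\lfloor b'/2\rfloor)\) in place of \(46\), \(24\) and \(\nub_\theta(b')\). For fixed \(q\), and in the setting of \eqref{eq:limsup}, the upper limit is now at most \(1+3\Theta q\), which approaches \(1\) as \(q\) decreases to \(0\).

\section{Conclusion}
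We have derived the efficiency of Kahal\'e's estimator from two telescoping sums over restarted chains. Starting the chain later than time \(0\) bounds the variance of every weighted time-average. Starting it earlier than time \(0\), as the estimator itself does, removes the bias. Both sums are controlled by the coupling bound \eqref{eq:coupling} and the termwise inequality \eqref{eq:block}.

\appendix
\section{Proof of Lemma~\ref{le:weighted}}
For \(0\le i<k\) and \(l\ge0\), put
\[
D_{i,l}:=Y_i\bigl(\min(i,2^{l+1}-1)\bigr)-Y_i\bigl(\min(i,2^l-1)\bigr).
\]
If \(2^l-1\ge i\), then \(D_{i,l}=0\). Otherwise, \(\|D_{i,l}\|^2\le\nu(2^l-1)\) by \eqref{eq:coupling}. Telescoping gives
\begin{equation}\label{eq:telescope}
f(X_i)=f(X_0)+\sum_{l\ge0}D_{i,l}.
\end{equation}
Fix \(l\). The variable \(D_{i,l}\) is a function of the \(U_j\)'s with \(i-2^{l+1}<j<i\). So the \(D_{i,l}\)'s are independent as \(i\) ranges over one residue class modulo \(2^{l+1}\). Let \(S_c\) be the sum of \(w_iD_{i,l}\) over the class \(c\). By the Cauchy--Schwarz inequality across the classes, and independence within each class,
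\[
\var\Bigl(\sum_iw_iD_{i,l}\Bigr)\le2^{l+1}\sum_c\var(S_c)\le2^{l+1}\nu(2^l-1)\,|w|^2.
\]
Now use \eqref{eq:telescope} and the triangle inequality for the standard deviation, and then \eqref{eq:condensation} with \(n=2^l\):
\begin{align*}
\std\Bigl(\sum_iw_if(X_i)\Bigr)
&\le\sqrt2\,|w|\sum_{l\ge0}\sqrt{2^l\nu(2^l-1)}\\
&\le2\sqrt2\,|w|\sum_{l\ge0}\bigl(\nub(\lfloor2^{l-1}\rfloor)-\nub(2^l)\bigr).
\end{align*}
The last sum equals \(\nub(0)\).\qed

\section{Proof of Lemma~\ref{le:burnin}}
Let \(w\) and \(w'\) be the weight vectors of \(f_k\) and \(f_{k,0}\). Then \(|w|^2=w\cdot w'=1/(k-b)\) and \(|w'|^2=1/(k-b')\). Both numbers are at most \(2/k\), so Lemma~\ref{le:weighted} gives the first bound. Also, \(|w'+w|^2\le8/k\) and
\[
|w'-w|^2=\frac1{k-b'}-\frac1{k-b}\le\frac{4\beta^2}{k}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{le:weighted},
\begin{align*}
\var(f_{k,0})-\var(f_k)&=\cov(f_{k,0}-f_k,\,f_{k,0}+f_k)\\
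&\le8\,\nub(0)^2\,|w'-w|\,|w'+w|\le32\sqrt2\,\nub(0)^2\beta/k.
\end{align*}
The second bound follows because \(32\sqrt2<46\).\qed

\section{Proof of Lemma~\ref{le:correction}}
Put \(\Delta_l:=f_{k,l+1}-f_{k,l}\). By \eqref{eq:fkl}, \eqref{eq:coupling} and the triangle inequality,
\[
\|\Delta_l\|\le\frac1{k-b'}\sum_{i=b'}^{k-1}\sqrt{\nu\bigl(i+k(2^l-1)\bigr)}.
\]
For \(l\le1\), bound the \(i\)-th summand by \(\sqrt{\nu(i)}\), and use \(k-b'\ge k/2\) and \eqref{eq:block}. For \(l\ge2\), bound every summand by \(\sqrt{\nu(k2^{l-1}-1)}\), and use \eqref{eq:condensation} with \(n=k2^{l-1}\). This gives
\[
k\|\Delta_l\|^2\le4\bigl(\nub(b')-\nub(k)\bigr)^2\quad(l\le1),\qquad
k\|\Delta_l\|^2\le\frac{8d_l^2}{2^l}\quad(l\ge2).
\]
Conditioning on \(N\) shows that \(E(Z_k^2)=\sum_{l\ge0}\|\Delta_l\|^2/p_l\). As \(1/p_0+1/p_1\le6\), we obtain \eqref{eq:correction}. If \(E(Z_k^2)\) is finite, then \(Z_k\) is integrable, and conditioning on \(N\) again gives \(E(Z_k)=\sum_{l\ge0}E(\Delta_l)\). This series telescopes to \(\mu-E(f_{k,0})\).\qed

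\section{Proof of Theorem~\ref{th:main}}
Since \(\sum_{l\ge0}2^lp_l=4p_1+1\le7/3\), \eqref{eq:time} gives \(\hat T_k\le(1+7q)k\). The series in \eqref{eq:correction} equals \(\nub(k)\sum_{l\ge2}d_l=\nub(k)^2\). Therefore
\[
kE(Z_k^2)\le24\bigl(\nub(b')-\nub(k)\bigr)^2+8\,\nub(k)^2\le24\,\nub(b')^2\le24\,q^2\,\nub(0)^2,
\]
where the second inequality uses \(x^2+y^2\le(x+y)^2\) for \(x,y\ge0\). So \(\hat f_k\) is square-integrable and \eqref{eq:moments} holds. Using \(q\le1\) and the two bounds of Lemma~\ref{le:burnin} in turn,
\begin{align*}
\hat T_k\var(\hat f_k)&\le(1+7q)\bigl(k\var(f_{k,0})+24\,q\,\nub(0)^2\bigr)\\
&\le k\var(f_{k,0})+(7\cdot16+8\cdot24)\,q\,\nub(0)^2\\
&\le k\var(f_k)+\nub(0)^2(46\,\beta+304\,q),
\end{align*}
which is \eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{th:oblivious}}
The \(p_l\)'s sum to \(1\), and \(1/(2\theta(l))\le2^lp_l\le1/\theta(l)\) because \(\theta\) is non-decreasing. Hence \(p_0\ge1/2\) and \(p_1\ge1/4\), and \eqref{eq:time} gives the bound on \(\hat T_k\). Every index \(i\) in the sum defining \(d_l\) is at least \(2^{l-2}\), and so satisfies \(\theta(l)\le\theta(\log_2(4i+1))\). Consequently,
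\[
\sum_{l\ge2}\frac{d_l^2}{2^lp_l}\le2\sum_{l\ge2}\theta(l)\,d_l^2\le2\Bigl(\sum_{l\ge2}\sqrt{\theta(l)}\,d_l\Bigr)^2\le2\,\nub_\theta(k)^2.
\]
As \(\theta\ge1\), we also have \(\nub(b')-\nub(k)\le\nub_\theta(b')-\nub_\theta(k)\). Thus \eqref{eq:correction} yields
\[
kE(Z_k^2)\le24\bigl(\nub_\theta(b')-\nub_\theta(k)\bigr)^2+16\,\nub_\theta(k)^2\le24\,\nub_\theta(b')^2.
\]
The remaining claims follow from \eqref{eq:moments} and Lemma~\ref{le:burnin}.\qed

\end{document}
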